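\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}
\title{\Large \bf Selection rule and unitarity limits for doubly charmed baryons in $B$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the final state interactions (FSIs) $B\to D^{(*)}D^{(*)}_{s}\to {\cal B}_c\bar{\cal B}'_c$ without modeling the strong vertex. In the flavor $SU(3)$ limit, we determine the complete set of on-shell rescattering amplitudes allowed by unitarity and symmetry. About $90\%$ of the odd-parity meson pairs carry the exotic quantum numbers $0^{--}$ and cannot turn into $\Xi_c\bar\Lambda_c$ or $\Xi'_c\bar\Sigma_c$. The $S$-wave branching ratio (BR) that these FSIs can generate in the two modes together is therefore at most $(4\pm1)\times10^{-4}$, whereas their measured sum is $(3.0\pm0.7)\times10^{-3}$. If the mechanism is responsible for the decays, the baryons must be mainly in a spin triplet, opposite to the latest flavor fit. The same selection rule gives estimates of $6\times10^{-4}$ for $B^-\to\Xi^+_c\bar\Sigma_c(2520)^{--}$ and $1\times10^{-3}$ for $B^-\to\Xi^0_c\bar\Lambda_c(2595)^-$. A percent-level BR for $B\to\Omega_c\bar\Xi_c$ is excluded within the mechanism.
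\end{abstract}
\maketitle

Several $B$ decays into a pair of charmed baryons are now established. BELLE has measured $BR(B^-\to\Xi^0_c\bar\Lambda^-_c)=(9.5\pm2.3)\times10^{-4}$ \cite{belle_abs}. With the errors combined, BELLE and BELLE II find $BR(\bar B^0\to\Xi^0_c\bar\Sigma^0_c)=(4.8\pm1.4)\times10^{-4}$ \cite{belle_36} and $BR(\bar B^0\to\Xi'^0_c\bar\Sigma^0_c)=(12.8\pm4.2)\times10^{-4}$ \cite{belle_66}, and the charged modes agree with these within larger errors. The BRs of $B^-$ into $\bar\Lambda^-_c$ together with $\Xi'^0_c$, $\Xi_c(2645)^0$ and $\Xi_c(2790)^0$ are $(3.4\pm2.0)$, $(4.4\pm2.5)$ and $(11\pm4)$ in units of $10^{-4}$, the first two not being significant \cite{belle_exc}. LHCb has also observed $\bar B^0_s\to\Lambda^+_c\bar\Lambda^-_c$ \cite{lhcb_LL}.

The origin of such large BRs is unsettled. Soft meson exchange \cite{CCT} and hard gluon exchange \cite{RZL} have both been proposed. Chen \cite{Chen} attributed the rates to the rescattering of $DD_s$ and $D\bar D$ pairs. With a modeled strong coupling he obtained a large $\Xi_c\bar\Sigma_c$ rate and, with reservations, a BR of $5.5\%$ for $\Omega_c\bar\Xi_c$. Later FSI calculations treat neutral $B$ decays into a baryon and its own antiparticle \cite{GJL,Duan}. The most complete one \cite{Duan} includes vector mesons, but still needs hadronic couplings and cutoffs. Flavor $SU(3)$ analyses \cite{Hsiao,Chua,WCLH} avoid such input. However, they do not fix the ratio of partial waves, and they do not connect $\Xi_c\bar\Sigma_c$ with $\Xi'_c\bar\Lambda_c$: these two amplitudes are independent in Ref.~\cite{Chua} and are assumed equal in Ref.~\cite{WCLH}. Two questions thus remain: (I) which rates and spin states can the rescattering of charmed mesons produce, whatever the strong vertex is; (II) which measurement can tell whether it does produce them. We answer both for on-shell rescattering of the ground-state mesons.

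We first express the mechanism through the strong scattering matrix ${\cal S}$, following the usual unitarity treatment of FSIs \cite{unitarity}. Consider the $J=0$ states of mass $m_B$ and flavor $c\bar cs\bar u$, which are reached in $B^-$ decay. We normalize the partial-wave amplitudes so that $|A_f|^2$ is the BR into channel $f$, and we neglect $V_{ub}V^*_{us}$. Time reversal and unitarity then give ${\cal S}={\cal S}^T$ and $A={\cal S}A^*$, that is, $i\,{\rm Im}A=({\cal S}-1)A^*/2$. Let $a$ be the restriction of $A^*$ to the $D^{(*)0}D^{(*)-}_s$ channels, and let $\Pi$ project on the baryon pairs. The contribution of the on-shell meson pairs to the baryonic amplitudes is exactly
\begin{equation}
b=\frac12\,\Pi\,{\cal S}\,a . \label{eq:cut}
\end{equation}
Our limits on $b$ hold whether or not it dominates the decay. By ``the mechanism'' we mean the further hypothesis that $b$ is the whole amplitude, as is assumed in Ref.~\cite{Chen}.

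If only $DD_s$ is kept, Eq.~(\ref{eq:cut}) gives
\begin{equation}
\sum_f|b_f|^2=\frac14\,BR(B\to DD_s)\sum_f|{\cal S}_{f,DD_s}|^2\le\frac14\,BR(B\to DD_s). \label{eq:single}
\end{equation}
For a contact vertex $g\,\bar uv$ one has $|{\cal S}_{f,DD_s}|^2=p_fp_D|g|^2(1-m_+^2/m_B^2)/8\pi^2$, where $p_f$ and $p_D$ are the baryon and meson momenta and $m_+$ is the sum of the baryon masses. This reproduces the rate formula of Ref.~\cite{Chen}. With the input $BR(B\to DD_s)=1.3\%$ used there, the benchmark BRs of $(3.4-5.6)\times10^{-3}$ for $\Xi_c\bar\Lambda_c$ correspond to $|{\cal S}_{f,DD_s}|^2=1.05-1.7$, and the value for $\Omega_c\bar\Xi_c$ corresponds to $17$. All of them exceed the unitarity limit.

Much stronger limits follow once the conserved quantum numbers are taken into account. Let $R$ interchange the $u$ and $s$ quarks, and define
\begin{equation}
G=CR,\qquad \Theta=GP .
\end{equation}
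Both operators square to one, map the $c\bar cs\bar u$ states into themselves, and commute with ${\cal S}$ in the $SU(3)$ limit. $G$ is the generalized $G$ parity, which Lipkin has applied to FSIs in charmless decays \cite{Lipkin}. The meson pairs form flavor octets, and the eigenvalue of $G$ on an octet is the $C$ parity of its self-conjugate members. We therefore label the states by $0^{PC}$, and $\Theta$ is a generalized $CP$.

For a pair made of a hadron $h$ and its image $Gh$, the operator $G$ just exchanges the two particles. Hence $G=(-1)^{L+S}$ for orbital momentum $L$ and total spin $S$, as for a particle and its antiparticle. The pairs $D^0D^-_s$, $D^{*0}D^{*-}_s$, $\Xi^0_c\bar\Lambda^-_c$ and $\Xi'^0_c\bar\Sigma^-_c$ are of this kind. Since the final state has isospin $1/2$, each partial wave of $\Xi'^+_c\bar\Sigma^{--}_c$ has twice the rate of the same wave of $\Xi'^0_c\bar\Sigma^-_c$, and we denote their sum by $\Xi'_c\bar\Sigma_c$. The two $P$-wave states $D^{*0}D^-_s$ and $D^0D^{*-}_s$ are interchanged by $G$. The resulting classification is shown in Table~\ref{tab:sectors}. In particular, a $0^{--}$ meson pair can become neither $\Xi_c\bar\Lambda_c$ nor $\Xi'_c\bar\Sigma_c$.

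\begin{table}[htbp]
\caption{The $J=0$ sectors. $W_\sigma$ is the BR of $B^-$ into the meson pairs of sector $\sigma$, evaluated from Eq.~(\ref{eq:W}) with $\delta=0$.}
\label{tab:sectors}
\begin{ruledtabular}
\begin{tabular}{cclcc}
$\sigma$ & $\Theta$ & Meson pairs & $\Xi_c\bar\Lambda_c,\ \Xi'_c\bar\Sigma_c$ & $10^3\,W_\sigma$\\ \hline
$0^{++}$ & $+$ & $DD_s$, $D^*D^*_s\,({}^1S_0,{}^5D_0)$ & ${}^3P_0$ & $24.5\pm2.4$\\
$0^{--}$ & $+$ & one combination of $D^*D_s$, $DD^*_s$ & forbidden & $15.8\pm2.3$\\
$0^{-+}$ & $-$ & the other combination, $D^*D^*_s\,({}^3P_0)$ & ${}^1S_0$ & $1.6\pm0.4$\\
$0^{+-}$ & $-$ & none & forbidden & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

Next, we need to know how the weak decay populates these sectors. For neutral $B$ mesons, Aleksan {\it et al.} showed that the ground-state charmed meson pairs are almost purely $CP$ even \cite{Aleksan}. We give a short derivation of the corresponding statement for $\Theta$, because the relative sign of $D^*D_s$ and $DD^*_s$ is decisive here. Let $D^{(*)}$ and $D^{(*)}_s$ have four-velocities $v_1$ and $v_2$, with rapidities $y$ and $-y$ along the $z$ axis in the $B$ rest frame. With factorization and heavy quark symmetry, all four modes are described, up to a common factor, by
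\begin{equation}
[\bar u_c(v_1)\gamma^\mu P_Lu_b(v)]\,[\bar u_s(v_2)\gamma_\mu P_Lv_c(v_2)]\,[\bar v_u(v)v_u(v_1)] ,
\end{equation}
where $v$ is the $B$ velocity and the $b$ and $\bar u$ spins form a singlet. The last bracket leaves the spectator spin unchanged. The identity $(\bar\sigma^\mu)_{ij}(\bar\sigma_\mu)_{kl}=2\epsilon_{ik}\epsilon_{jl}$ antisymmetrizes the $c$ and $s$ spinors and passes the spin projection of $b$ to $\bar c$. Hence only four states $|m,n\rangle$ occur, in which $(c,s,\bar c,\bar u)$ have spin projections $(m,-m,n,-n)$ with $m,n=\pm1/2$. A left-handed spinor of rapidity $y$ carries the factor $e^{-y\sigma_z/2}$, so $c$, $s$ and $\bar c$ contribute $e^{-my}$, $e^{-my}$ and $e^{-ny}$. The meson pair is then in the state
\begin{eqnarray}
\psi&=&\sum_{m,n}(-1)^{m-n}e^{-(2m+n)y}|m,n\rangle \nonumber\\
&=&\cosh\frac{3y}{2}\,\big(|{-}{-}\rangle+|{+}{+}\rangle\big)-\cosh\frac y2\,\big(|{-}{+}\rangle+|{+}{-}\rangle\big)\nonumber\\
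&&+\sinh\frac{3y}{2}\,\big(|{-}{-}\rangle-|{+}{+}\rangle\big)-\sinh\frac y2\,\big(|{-}{+}\rangle-|{+}{-}\rangle\big). \label{eq:psi}
\end{eqnarray}
On $J=0$ states, parity acts as a reflection in a plane containing the $z$ axis, so that $P|m,n\rangle=|{-m},{-n}\rangle$. The operator $\Theta$ reverses momenta, keeps the spins, and interchanges $c\leftrightarrow\bar c$ and $s\leftrightarrow\bar u$, so that $\Theta|m,n\rangle=|n,m\rangle$. In each case a possible common phase is fixed by the $D^0D^-_s$ component, which has $P=\Theta=+1$. The first two terms of Eq.~(\ref{eq:psi}) are therefore $0^{++}$. The third, which contains all of $D^*D_s$ and $DD^*_s$, is $0^{--}$. Only the last is $0^{-+}$. With $w=\cosh y$, its share of the norm is
\begin{equation}
\frac{2\sinh^2(y/2)}{2\cosh3y+2\cosh y}=\frac{w-1}{4w(2w^2-1)}\le\frac{3\sqrt3-5}{8}\simeq2.5\% . \label{eq:eps}
\end{equation}
The maximum is at $w=(1+\sqrt3)/2$, the only root above one of the stationarity condition $(2w-1)(2w^2-2w-1)=0$. Thus the pair is almost purely $\Theta$ even at every invariant mass.

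For the numerical work we use the measured rates instead of the heavy quark limit. Let $W_{PP}$, $W_{VP}$, $W_{PV}$ and $W_{VV}$ be the BRs into $DD_s$, $D^*D_s$, $DD^*_s$ and $D^*D^*_s$. Let $f_\perp$ be the ${}^3P_0$ fraction of the last mode, and let $\delta$ be the departure of the relative phase of $D^*D_s$ and $DD^*_s$ from that in Eq.~(\ref{eq:psi}). The weights $W_\sigma=\|a_\sigma\|^2$ of the sectors are
\begin{eqnarray}
W_{++}&=&W_{PP}+(1-f_\perp)W_{VV},\nonumber\\
W_{--}&=&\tfrac12(W_{VP}+W_{PV})+\sqrt{W_{VP}W_{PV}}\cos\delta,\nonumber\\
W_{-+}&=&\tfrac12(W_{VP}+W_{PV})-\sqrt{W_{VP}W_{PV}}\cos\delta+f_\perp W_{VV}. \label{eq:W}
\end{eqnarray}

Since ${\cal S}$ is unitary and does not mix the sectors, Eq.~(\ref{eq:cut}) implies that $b$ is a flavor octet with
\begin{equation}
\|b_\sigma\|^2\le\frac14\,W_\sigma\qquad\mbox{for each }\sigma . \label{eq:main}
\end{equation}
These conditions are also sufficient. To show this, take any octet $b$ obeying them, and work with the reduced octet amplitudes of one sector. If $b_\sigma=0$, choose ${\cal S}=1$. Otherwise let $K$ denote complex conjugation and put
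\begin{eqnarray*}
e_1=\frac{Ka_\sigma}{\|a_\sigma\|},\qquad e_2=\frac{b_\sigma}{\|b_\sigma\|},\qquad \sin\theta=\frac{2\|b_\sigma\|}{\|a_\sigma\|}.
\end{eqnarray*}
The two vectors are orthogonal because they belong to different channels. Complete them to an orthonormal basis $\{e_k\}$ and define an antilinear map $F$ by
\begin{eqnarray*}
Fe_1=\cos\theta\,e_1+\sin\theta\,e_2,\qquad Fe_2=\sin\theta\,e_1-\cos\theta\,e_2,\qquad Fe_k=e_k\ \ (k>2).
\end{eqnarray*}
Then $F$ is antiunitary and $F^2=1$. Consequently ${\cal S}=FK$ is unitary, and it is symmetric because ${\cal S}{\cal S}^*=(FK)(KF)=1$. Moreover, $\Pi{\cal S}a_\sigma/2=\|a_\sigma\|\sin\theta\,e_2/2=b_\sigma$. Repeating the construction in each sector, and setting ${\cal S}=1$ outside the octets, we obtain a matrix that respects $C$, $P$, $T$ and $SU(3)$ and yields the given $b$. Hence Eq.~(\ref{eq:main}) answers question (I): no stronger restriction follows from unitarity and these symmetries at the $B$ mass.

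As inputs we take $(W_{PP},W_{VP},W_{PV},W_{VV})=(9.0\pm0.9,\ 8.2\pm1.7,\ 7.6\pm1.6,\ 17.1\pm2.4)\times10^{-3}$ and $\tau_{B^-}/\tau_{B^0}=1.076$ \cite{PDG}. The transverse helicity amplitudes of $B^0\to D^{*-}D^{*+}_s$ have magnitudes $0.620\pm0.017$ and $0.195\pm0.039$, with a relative phase compatible with zero \cite{lhcb_VV}. This gives $f_\perp=|H_+-H_-|^2/2=0.09\pm0.02$. The phase $\delta$ has not been measured, and we use the factorization value $\delta=0$. The analogous phase in $B^0\to D^{*\pm}D^\mp$ supports this choice. For equal magnitudes, the $CP$ parameters of that decay are $S_{D^*D}=-\sin2\beta\cos\delta$ and $|\Delta S_{D^*D}|=|\cos2\beta\sin\delta|$. The data, $-0.86\pm0.08$ and $0.02\pm0.08$ \cite{lhcb_DstD}, confirm the sign in Eq.~(\ref{eq:psi}) and indicate $|\delta|\lesssim10^\circ$. Such a phase would raise $W_{-+}$ by only $0.1\times10^{-3}$. The resulting weights are listed in Table~\ref{tab:sectors}. Here and below, errors are added in quadrature and correlations are ignored.

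By isospin, the neutral $B$ data give $BR(B^-\to\Xi_c\bar\Sigma_c)=(7.8\pm2.2)\times10^{-4}$ and $BR(B^-\to\Xi'_c\bar\Sigma_c)=(20.7\pm6.8)\times10^{-4}$, each summed over charges. Together with $\Xi_c\bar\Lambda_c$, the total is $(3.8\pm0.8)\times10^{-3}$. The limit in Eq.~(\ref{eq:single}) is $(2.3\pm0.2)\times10^{-3}$, so $DD_s$ alone falls short by about two standard deviations even at full conversion. With the vector mesons the overall limit rises to $1.05\%$, and the rates can be accommodated.

The spin structure, however, is then tightly restricted. Let $f_S$ denote the ${}^1S_0$ fraction of a mode. From Table~\ref{tab:sectors} and Eq.~(\ref{eq:main}), the mechanism requires
\begin{equation}
\Sigma_S\equiv(f_S\,BR)_{\Xi_c\bar\Lambda_c}+(f_S\,BR)_{\Xi'_c\bar\Sigma_c}\le\frac14W_{-+}=(4\pm1)\times10^{-4}. \label{eq:Swave}
\end{equation}
This is our main result. It is eleven times stronger than the limit $(W_{--}+W_{-+})/4$ from unitarity and parity alone, which exceeds the measured rates and would impose nothing. As the two BRs add up to $(3.0\pm0.7)\times10^{-3}$, their rate-weighted $S$-wave fraction obeys
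\begin{equation}
\bar f_S\le0.13\pm0.05 . \label{eq:fS}
\end{equation}
At the central values, the separate limits are $0.42$ for $\Xi_c\bar\Lambda_c$ and $0.19$ for $\Xi'_c\bar\Sigma_c$. The $P$ wave must dominate although the baryons are slow. It has to supply at least $2.6\times10^{-3}$, so the $0^{++}$ meson pair must convert into these channels with a probability of at least $0.43\pm0.13$.

Breaking of $SU(3)$ lets the $0^{--}$ pair leak into the $S$ waves. Let $\eta^2$ be the total probability of this transition, so that $\eta$ is of first order in $m_s$. The triangle inequality then replaces Eq.~(\ref{eq:Swave}) by
\begin{equation}
\Sigma_S\le\frac14\left(\sqrt{W_{-+}}+\eta\sqrt{W_{--}}\right)^2 , \label{eq:eta}
\end{equation}
which needs no flavor symmetry. Even if the forbidden amplitude reaches one fifth of the unitarity limit, $\eta=0.2$, we still have $\bar f_S\le0.35$.

These limits answer question (II). The latest flavor fit \cite{WCLH} finds a pure $S$ wave at its central values for $\Xi_c\bar\Lambda_c$. For $\Xi'_c\bar\Sigma_c$ it assumes equal scalar and pseudoscalar couplings, which means $f_S=0.92$. Its BRs give $\Sigma_S=2.5\times10^{-3}$. This is six times the limit in Eq.~(\ref{eq:Swave}), and rescattering could produce it only for $\eta\gtrsim0.5$. The two descriptions can therefore be separated by the transverse spin correlation, which is $-1$ for ${}^1S_0$ and $+1$ for ${}^3P_0$. Consider $\Xi^0_c\to\Xi^-\pi^+$ and $\bar\Lambda^-_c\to\bar\Lambda\pi^-$, with decay asymmetries $\alpha_1$ and $\alpha_2$. Let $\theta_{1,2}$ be the polar angles of the hyperons in the rest frames of their parents, and $\phi$ the difference of their azimuths about the common axis. The term in $\cos\phi$ of the angular distribution is $\alpha_1\alpha_2(1-2f_S)\sin\theta_1\sin\theta_2\cos\phi$. Since the average of $\sin\theta_i$ is $\pi/4$,
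\begin{equation}
\langle\cos\phi\rangle=\frac{\pi^2}{32}\,\alpha_1\alpha_2\,(1-2f_S).
\end{equation}
In the $SU(3)$ limit, the mechanism and the fit give opposite signs for this quantity.

In $\bar B^0_s$ decays the final flavor is $c\bar cs\bar s$, so $\Theta$ can be replaced by ordinary $CP$ and $\eta$ vanishes exactly. With $BR(B_s\to D^{*+}_sD^{*-}_s)\simeq1.4\%$ \cite{PDG}, and with the same $f_\perp$ and the same balance between the two vector-pseudoscalar states, the $S$-wave BRs into all pairs of a charmed baryon and its own antiparticle add up to at most $3\times10^{-4}$. Ref.~\cite{WCLH} predicts $1.5\times10^{-3}$ for these modes, mostly in the $S$ wave. As ${}^1S_0$ is $CP$ odd and ${}^3P_0$ is $CP$ even, their effective lifetimes measure $f_S$ without a spin analysis. The $\Lambda^+_c\bar\Lambda^-_c$ mode alone is too rare to be constrained, so the $S$-wave dominance reported for it in Ref.~\cite{Duan} is not in conflict with our limit.

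The selection rule also has implications for unobserved modes. Let $X$ and $Y$ be any two charmed baryon multiplets, and let $X\bar Y$ denote the pair with flavors $(csd)(\bar c\bar u\bar d)$. The operator $\Theta$ turns $X\bar Y$ with helicities $\lambda$ into $Y\bar X$ with helicities $-\lambda$. The $\Theta$-even meson pairs, which carry $96\%$ of the rate, thus generate helicity amplitudes with
\begin{equation}
|H_\lambda(X\bar Y)|=|H_{-\lambda}(Y\bar X)| . \label{eq:mirror}
\end{equation}
The two modes have equal rates and opposite longitudinal polarizations. Flavor $SU(3)$ alone implies neither property. For $\Xi^0_c\bar\Sigma^-_c$ and $\Xi'^0_c\bar\Lambda^-_c$, Eq.~(\ref{eq:mirror}) explains the equality of rates assumed in Ref.~\cite{WCLH}, although that assumption gives polarizations of the same sign. It also applies to spin-$3/2$ and excited baryons. The results are given in Table~\ref{tab:pred}, where the first line agrees with the present measurement. The last line treats $\Xi_c(2790)$ and $\Lambda_c(2595)$ as members of one antitriplet.

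\begin{table}[htbp]
\caption{BRs of $B^-$ decays, in units of $10^{-4}$, from Eq.~(\ref{eq:mirror}) and the flavor factor $N$. The range in the last column comes from rescaling the central value by $p^{2L+1}$ for the two allowed partial waves. The relative error of the input applies in addition.}
\label{tab:pred}
\begin{ruledtabular}
\begin{tabular}{lclcc}
Input mode & BR & Related mode & $N$ & BR\\ \hline
$\Xi^0_c\bar\Sigma^-_c$ & $2.6\pm0.7$ & $\Xi'^0_c\bar\Lambda^-_c$ & 1 & $2.8-3.2$\\
$\Xi^0_c\bar\Sigma^-_c$ & $2.6\pm0.7$ & $\Omega^0_c\bar\Xi^-_c$ & 2 & $1.0-3.0$\\
$\Xi_c(2645)^0\bar\Lambda^-_c$ & $4.4\pm2.5$ & $\Xi^+_c\bar\Sigma_c(2520)^{--}$ & 2 & $5.9-6.9$\\
$\Xi_c(2790)^0\bar\Lambda^-_c$ & $11\pm4$ & $\Xi^0_c\bar\Lambda_c(2595)^-$ & 1 & $12-13$
\end{tabular}
\end{ruledtabular}
\end{table}

The entries of Table~\ref{tab:pred} are estimates, because they neglect the $\Theta$-odd pairs and dynamical $SU(3)$ breaking. If the three sectors convert with equal probability, the odd pairs cause a rate asymmetry between the two modes of at most $2\sqrt{W_{--}W_{-+}}/\sum_\sigma W_\sigma=0.24$. A weaker limit holds without that assumption. Let $x$ and $x'$ be the amplitudes of $\Xi^0_c\bar\Sigma^-_c$ and $\Xi'^0_c\bar\Lambda^-_c$ in bases related by $\Theta$. Their partners $\Xi^+_c\bar\Sigma^{--}_c$ and $\Omega^0_c\bar\Xi^-_c$ have twice the rates, so the odd part of the four modes has squared norm $3\|x-x'\|^2/2$. Equation~(\ref{eq:main}) gives $\|x-x'\|^2\le W_{-+}/6$, and therefore
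\begin{equation}
BR(B^-\to\Omega^0_c\bar\Xi^-_c)\le2\left(\|x\|+\sqrt{W_{-+}/6}\right)^2\simeq2.1\times10^{-3}.
\end{equation}
Without $SU(3)$, subtracting the observed modes from the overall limit leaves at most $7\times10^{-3}$. In neither case is the percent level available.

For the three-body decays with a spectator kaon, Eq.~(\ref{eq:single}) applies at each mass of the pair, and only an isoscalar $D\bar D$ pair can become $\Lambda^+_c\bar\Lambda^-_c$. The isovector pairs contribute twice as much to the $\bar K^0$ mode as to the two $K^-$ modes together. The BR generated by $D\bar D$ rescattering is thus at most
\begin{equation}
\frac14\left[BR(D^0\bar D^0K^-)+BR(D^+D^-K^-)-\frac12BR(D^0D^-\bar K^0)\right]=(2.2\pm0.9)\times10^{-4},
\end{equation}
where the three BRs are $(1.45\pm0.33)$, $(0.22\pm0.07)$ and $(1.55\pm0.21)$ in units of $10^{-3}$ \cite{PDG}. This lies below the measured $BR(B^-\to\Lambda^+_c\bar\Lambda^-_cK^-)=(4.9\pm0.7)\times10^{-4}$ \cite{PDG}. The limit is also generous, since it counts every $D\bar D$ pair although only the top fifth of the mass range is above the baryon threshold.

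Finally, we comment on the scope of these results. We have neither calculated absolute rates nor shown that rescattering dominates. The selection rule uses only symmetry, so it also holds for dispersive contributions, whose input remains almost $\Theta$ even by Eq.~(\ref{eq:eps}). The limits in Eq.~(\ref{eq:main}), on the other hand, are proved only for the on-shell amplitude. In the scheme $A={\cal S}^{1/2}A_0$ \cite{CHY}, the same argument gives $\|b_\sigma\|^2\le W_\sigma$, with $W_\sigma$ computed from the short-distance amplitudes $A_0$. Other intermediate states can be included by adding their BRs to the appropriate $W_\sigma$. The pairs $\eta_cK^{(*)}$ and $J/\psi K$ are $\Theta$ even, and the ${}^3P_0$ wave of $J/\psi K^*$ would raise $W_{-+}$ by about one fifth. Pairs containing an excited meson such as $D_{s1}(2460)$ need not be $\Theta$ even. A measured violation of Eq.~(\ref{eq:eta}) for small $\eta$ would therefore call for such states, for dispersive terms, or for direct production.

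In summary, we have found all the charmed baryon amplitudes that on-shell $D^{(*)}D^{(*)}_s$ rescattering can produce in the $SU(3)$ limit. Because $D^*D_s$ and $DD^*_s$ are created in an exotic $0^{--}$ state, the $S$-wave BR available to $\Xi_c\bar\Lambda_c$ and $\Xi'_c\bar\Sigma_c$ is only $(4\pm1)\times10^{-4}$. The mechanism can account for the data only if these baryon pairs are mainly spin triplets. This can be tested by spin correlations in $B$ decays and by effective lifetimes in $B_s$ decays, while $\Xi_c\bar\Sigma_c(2520)$ and $\Xi_c\bar\Lambda_c(2595)$ offer further tests through their rates.

\end{document}
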